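\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hA}{\widehat{A_0}}
\newcommand{\hB}{\widehat{B_0}}

\begin{document}
\title[Lattices and decompletion of almost \'etale extensions]
{Lattices and decompletion of almost finite \'etale extensions}
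\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Nakazato and Shimomoto on finite \'etale extensions of Tate rings and their completions. Almost finite projectivity and almost finite \'etaleness both amount to saying that certain multiples of the diagonal idempotent lie in certain lattices, and membership in a lattice is unchanged by completion. As an application, we deduce almost purity for Witt-perfect rings from the perfectoid case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The almost purity theorem of Faltings, Scholze and Kedlaya--Liu is usually formulated for complete rings, whereas the rings met in commutative algebra, such as infinite integral extensions, are seldom complete. Davis and Kedlaya \cite{DK14}, \cite{DK15} removed the completeness hypothesis by means of \textit{Witt-perfect rings}. Nakazato and Shimomoto \cite{NS22} then isolated the passage between a ring and its completion in two theorems, in which perfectoid rings play no role.

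The purpose of this note is to prove these two theorems, in their original generality, by a more direct argument. Let $t$ be a nonzero divisor of a ring $A_0$. Call an $A_0$-submodule of an $A_0[\frac1t]$-module a \textit{lattice} if the quotient is $t$-power torsion. Tensoring with the $t$-adic completion $\hA$ does not change such a quotient, so one can test membership in a lattice after completion. Now suppose that $B_0$ is both an $A_0$-subalgebra and a lattice in a finite \'etale $A_0[\frac1t]$-algebra with diagonal idempotent $e$, and let $B_0^\vee$ be its inverse different. Then $B_0$ is $I$-almost finitely generated and projective exactly when $Ie$ comes from $B_0^\vee\otimes B_0$. It is $I$-almost finite \'etale exactly when $Ie$ also comes from $B_0\otimes B_0$. Under the hypotheses below, both are questions of membership in a lattice.

\medskip
\noindent\textbf{Notation}: Rings are commutative and unital. For an $A$-algebra $B$, we write $A^+_B$ for the integral closure of $A$ in $B$. We write $A^*_B$ for the set of \textit{almost integral} elements, that is, those whose powers all lie in one finitely generated $A$-submodule of $B$. \textit{Complete} means that every Cauchy sequence has a limit; separatedness is mentioned separately. A \textit{basic setup} $(R,I)$ is a ring $R$ with a flat ideal $I$ such that $I=I^2$.
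\medskip

The following are the two main theorems of \cite{NS22}. They are proved in \S\ref{SecComplete}, Theorem \ref{ThmStar} and Theorem \ref{ThmAlmost}.

\begin{maintheorem}\label{MT1}
Let $A_0\subset A$ be rings, $I_0$ an ideal of $A_0$, and $B$ a finite \'etale $A$-algebra. Let $B_0\subset B$ be an $A_0$-subalgebra such that each $b\in B$ satisfies $I_0^nb\subset B_0$ for some $n$. Suppose that $\Tr_{B/A}(I_0^cB_0)\subset A_0$ for some $c>0$. For the $I_0$-adic topologies:
\begin{enumerate}
\item $B_0$ is separated whenever $A_0$ is separated.
\item $B_0$ is complete whenever $A_0$ is complete.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{MT2}
Let $(R,I)$ be a basic setup, let $f_0:A_0\to B_0$ be a map of $R$-algebras, and let $t\in A_0$. Suppose that $f_0$ satisfies the condition $(*)$ of Definition \ref{DefStar} with respect to $t$. Write $\widehat{f_0}:\hA\to\hB$ for its $t$-adic completion.
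\begin{enumerate}
\item The natural map $B_0[\frac1t]\otimes_{A_0[\frac1t]}\hA[\frac1t]\to\hB[\frac1t]$ is bijective.
\item The map $\widehat{f_0}$ satisfies $(*)$ with respect to $t$.
\item The $A_0$-module $B_0$ is $I$-almost finitely generated and $I$-almost projective if and only if the $\hA$-module $\hB$ is so.
\item The map $f_0$ is $I$-almost finite \'etale if and only if $\widehat{f_0}$ is so.
\end{enumerate}
\end{maintheorem}

Besides standard facts about finite \'etale algebras, the proofs quote only the almost version of the statement that a module is flat and finitely presented if and only if it is finitely generated and projective. No result of \cite{NS22} is used.

As in \cite{NS22}, combining Main Theorem \ref{MT2} with almost purity for perfectoid rings, which we quote from \cite{KL15}, gives the following form of the theorem of Davis and Kedlaya.

\begin{corollary}[Almost purity]\label{CorPurity}
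Let $A_0$ be a $p$-torsion free Witt-perfect ring that is integrally closed in $A_0[\frac1p]$, and suppose that $(A_0,I)$ is a basic setup for $I:=\sqrt{pA_0}$. Let $f_0:A_0\to B_0$ satisfy $(*)$ with respect to $p$, and suppose that $B_0$ contains the integral closure of $A_0$ in $B_0[\frac1p]$.
\begin{enumerate}
\item The map $f_0$ is $I$-almost finite \'etale.
\item If $B_0$ is integrally closed in $B_0[\frac1p]$, then it is Witt-perfect.
\end{enumerate}
\end{corollary}

The extra hypothesis in (2) is absent from \cite[Theorem 5.9]{NS22}, but Example \ref{ExCounter} shows that it cannot be omitted.

The note is organized in the following way.

In \S2, we recall the diagonal idempotent and prove the basic lemma on lattices.

In \S3, we prove Main Theorem \ref{MT1} and the first half of Main Theorem \ref{MT2}.

In \S4, we express the almost properties in terms of lattices, finish the proof of Main Theorem \ref{MT2}, and deduce Corollary \ref{CorPurity}.

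In \S5, an appendix, we compare the argument with earlier ones and record the origin of its ingredients.

\section{Notation and preliminaries}

\subsection{The diagonal idempotent}\label{SecIdem}
Let $B$ be a finite \'etale $A$-algebra, with trace $\Tr=\Tr_{B/A}$ and multiplication map $\mu:B\otimes_AB\to B$. We use the following standard facts; see \cite[Chapter 4]{Fo17} and \cite[\S5]{Le}.
\begin{itemize}
\item[(E1)] There is a faithfully flat $A$-algebra $D=D_1\times\dots\times D_r$ such that each $B\otimes_AD_j$ is isomorphic to a product $D_j^{n_j}$ as a $D_j$-algebra.
\item[(E2)] There is a unique $e\in B\otimes_AB$ with $\mu(e)=1$ and $(\ker\mu)\,e=0$. Both $e$ and $\Tr$ commute with base change.
\item[(E3)] The map $B\to\Hom_A(B,A)$, $x\mapsto\Tr(x\,\cdot)$, is bijective, and so is
$$
\theta:B\otimes_AB\to\End_A(B),\qquad \theta(x\otimes y)(b)=\Tr(xb)\,y.
$$
Moreover, $\theta(e)=\id_B$.
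\end{itemize}
By (E1), one can check (E3) on $B=A^n$. There $\Tr$ is the sum of the coordinates, and $e=\sum u_i\otimes u_i$ for the standard basis $(u_i)$.

We fix an expression $e=\sum_{i=1}^dx_i\otimes y_i$. The equality $\theta(e)=\id_B$ then reads
\begin{equation}\label{EqDual}
b=\sum_{i=1}^d\Tr(x_ib)\,y_i\qquad(b\in B).
\end{equation}

\subsection{Lattices and completion}\label{SecLattice}
Let $t$ be a nonzero divisor of a ring $A_0$, and let $\hA$ be the $t$-adic completion. The sequences
$$
0\to A_0/t^mA_0\xrightarrow{t^n}A_0/t^{m+n}A_0\to A_0/t^nA_0\to0
$$
are exact, and the transition maps in $m$ are surjective. Taking the limit over $m$ shows that $t$ is a nonzero divisor of $\hA$ and that $\hA/t^n\hA=A_0/t^nA_0$. In particular, $\hA$ is $t$-adically complete and separated.

Put $A:=A_0[\frac1t]$ and $A':=\hA[\frac1t]$. For an $A$-module $M$, put
$$
M':=M\otimes_AA'=M\otimes_{A_0}\hA,
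$$
and let $\iota:M\to M'$ be the natural map, which need not be injective.

\begin{definition}
A \textit{lattice} in $M$ is an $A_0$-submodule $L$ such that $L[\frac1t]=M$; no finiteness is required. We write $L'$ for the $\hA$-submodule of $M'$ generated by $\iota(L)$. It is a lattice in $M'$.
\end{definition}

For example, $A_0$ is a lattice in $A$, and $A_0'=\hA$.

\begin{lemma}\label{LemLattice}
For every lattice $L$ in $M$, the map $M/L\to M'/L'$ is bijective. Equivalently,
$$
M'=\iota(M)+L'\qquad\text{and}\qquad\iota^{-1}(L')=L.
$$
\end{lemma}

\begin{proof}
Right exactness of the tensor product gives $M'/L'=(M/L)\otimes_{A_0}\hA$. The map $T\to T\otimes_{A_0}\hA$ is bijective when $t^nT=0$, because $\hA/t^n\hA=A_0/t^nA_0$. The module $M/L$ is a filtered union of such modules $T$.
\end{proof}

\begin{corollary}\label{CorIntegral}
One has $(\hA)^+_{A'}=\iota\big((A_0)^+_A\big)+\hA$.
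\end{corollary}

\begin{proof}
The inclusion $\supset$ is clear. Let $x\in A'$ be integral over $\hA$, and write $x=\iota(a)+u$ with $a\in A$ and $u\in\hA$. Then $\iota(a)$ satisfies a monic equation over $\hA$, of degree $n\geq1$ say. This means that $\iota(a^n)\in L'$ for the lattice $L:=A_0+A_0a+\dots+A_0a^{n-1}$ in $A$. By Lemma \ref{LemLattice} we have $a^n\in L$, so $a$ is integral over $A_0$.
\end{proof}

\section{Finite \'etale extensions}

\subsection{Separatedness and completeness}\label{SecComplete}
We begin with the first main theorem, where $I_0$ is an arbitrary ideal.

\begin{proof}[Proof of Main Theorem \ref{MT1}]
Put $\lambda_i(b):=\Tr(x_ib)$. Choose $k$ such that $I_0^kx_i\subset I_0^cB_0$ and $I_0^ky_i\subset B_0$ for all $i$. For every $n\geq0$ we then have
\begin{equation}\label{EqCont}
\lambda_i(I_0^{n+k}B_0)\subset I_0^n\qquad\text{and}\qquad I_0^{n+k}y_i\subset I_0^nB_0.
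\end{equation}

(1): If $b\in\bigcap_nI_0^nB_0$, then each $\lambda_i(b)$ lies in $\bigcap_nI_0^n=0$. Hence $b=0$ by \eqref{EqDual}.

(2): Let $(b_m)$ be a Cauchy sequence in $B_0$. After discarding finitely many terms and subtracting a constant, we may assume that every $b_m$ lies in $I_0^{2k}B_0$. By \eqref{EqCont}, $(\lambda_i(b_m))_m$ is a Cauchy sequence in $A_0$ with terms in $I_0^k$, so it has a limit $a_i\in I_0^k$. Then $b:=\sum_ia_iy_i$ lies in $B_0$. By \eqref{EqDual} and \eqref{EqCont}, the difference $b-b_m=\sum_i(a_i-\lambda_i(b_m))y_i$ tends to $0$.
\end{proof}

\subsection{The condition $(*)$ under completion}
The next definition is \cite[Definition 4.3]{NS22}, with the notion of a preuniform pair written out in (a).

\begin{definition}\label{DefStar}
Let $f_0:A_0\to B_0$ be a ring map and let $t\in A_0$. Put $A:=A_0[\frac1t]$ and $B:=B_0[\frac1t]$. We say that $f_0$ \textit{satisfies $(*)$ with respect to $t$} if:
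\begin{itemize}
\item[(a)] $t$ is a nonzero divisor of $A_0$, and $t^c(A_0)^+_A\subset A_0$ for some $c>0$;
\item[(b)] $B$ is finite \'etale over $A$;
\item[(c)] $B_0$ has no $t$-torsion, and $B_0\subset(A_0)^*_B$.
\end{itemize}
\end{definition}

In this situation $B_0$ is a lattice in $B$, and we use the notation of \S2. Thus $B'=B\otimes_AA'$ is finite \'etale over $A'$, and $B_0'$ is an $\hA$-subalgebra of $B'$.

\begin{theorem}\label{ThmStar}
Suppose that $f_0$ satisfies $(*)$. Then the natural map $B'\to\hB[\frac1t]$ is an isomorphism which identifies $B_0'$ with $\hB$, and $\widehat{f_0}$ satisfies $(*)$.
\end{theorem}

The proof needs a bound on the trace.

\begin{lemma}\label{LemTrace}
If $f_0$ satisfies $(*)$, then $tB_0\subset(A_0)^+_B$ and $\Tr(t^{c+1}B_0)\subset A_0$.
\end{lemma}

\begin{proof}
Since $B$ is integral over $A$, the ring $B^+:=(A_0)^+_B$ is a lattice in $B$. Let $b\in B_0$. Its powers lie in a finitely generated $A_0$-module, hence in $t^{-k}B^+$ for some $k\geq1$. So $(tb)^k\in B^+$, and therefore $tb\in B^+$.

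With $D$ as in (E1), the image of $\Tr(tb)$ in $D_j$ is the sum of the coordinates of $tb$ in $D_j^{n_j}$, each of which is integral over $A_0$. Thus $\Tr(tb)$ is integral over $A_0$ in $D$, and hence in the subring $A$. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStar}]
By Lemma \ref{LemTrace} and linearity, $\Tr_{B'/A'}(t^{c+1}B_0')\subset\hA$. So $B_0'$ is $t$-adically complete and separated by Main Theorem \ref{MT1}. Lemma \ref{LemLattice}, applied to the lattices $t^nB_0$ and $B_0$, gives
$$
B_0/t^nB_0=\ker(B/t^nB_0\to B/B_0)\cong\ker(B'/t^nB_0'\to B'/B_0')=B_0'/t^nB_0'.
$$
In the limit we obtain an isomorphism of $\hA$-algebras $B_0'\cong\hB$, compatible with the maps from $B_0$. Inverting $t$ yields the first assertion.

It follows that $\widehat{f_0}$ satisfies (b) and that $\hB$ has no $t$-torsion. Condition (a) holds, with the same $c$, by Corollary \ref{CorIntegral}. Finally, Lemma \ref{LemTrace} gives an $m$ with $\Tr(x_iB_0)\subset t^{-m}A_0$ for all $i$. Then $B_0\subset\sum_iA_0\,t^{-m}y_i$ by \eqref{EqDual}, whence
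\begin{equation}\label{EqBounded}
B_0'\subset\sum_{i=1}^d\hA\,t^{-m}\iota(y_i).
\end{equation}
As $B_0'$ is a ring, all its elements are almost integral over $\hA$. This proves (c).
\end{proof}

\section{Almost \'etale maps and almost purity}

\subsection{Almost \'etale maps and lattices}
Fix a basic setup $(R,I)$; ``almost'' always refers to $I$. We recall the terminology of \cite[\S\S2.3, 2.4, 3.1]{GR03}. Let $M$ be a module over an $R$-algebra $C$. It is \textit{almost flat} (resp.\ \textit{almost projective}) if $I$ kills $\Tor_i^C(M,N)$ (resp.\ $\Ext^i_C(M,N)$) for all $N$ and all $i>0$. It is \textit{almost finitely generated} if, for each $\varepsilon\in I$, the module $\varepsilon M$ is contained in a finitely generated submodule of $M$.

A map of $R$-algebras $A_0\to B_0$ is \textit{almost unramified} if $B_0$ is almost projective over $B_0\otimes_{A_0}B_0$. It is \textit{almost finite \'etale} if, in addition, $B_0$ is an almost flat and almost finitely presented $A_0$-module. Almost finite presentation enters only through the following fact \cite[Remark 2.4.12 and Proposition 2.4.18]{GR03}:
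\begin{itemize}
\item[(F)] A module is almost flat and almost finitely presented if and only if it is almost finitely generated and almost projective.
\end{itemize}
For brevity, we call such a module \textit{almost finite projective}.

\begin{theorem}\label{ThmAlmost}
Let $f_0:A_0\to B_0$ be a map of $R$-algebras satisfying $(*)$. Then $B_0$ is almost finite projective (resp.\ almost finite \'etale) over $A_0$ if and only if $\hB$ is so over $\hA$.
\end{theorem}

To prove this, we translate both properties into statements about $e$. We first include the proof of a familiar lemma (cf.\ \cite[Lemma 2.4.15]{GR03}).

\begin{lemma}\label{LemFactor}
Let $\pi:F\to M$ be a surjection of $C$-modules with $F$ free.
\begin{enumerate}
\item $M$ is almost projective if and only if, for each $\varepsilon\in I$, there is a linear map $s:M\to F$ with $\pi s=\varepsilon\id_M$.
\item $M$ is almost finite projective if and only if, for each $\varepsilon\in I$, the map $\varepsilon\id_M$ factors through a finite free module.
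\end{enumerate}
\end{lemma}

\begin{proof}
If $\varepsilon\id_M$ factors through a free module, then $\varepsilon$ kills $\Ext^i_C(M,-)$ for $i>0$. Both ``if'' parts follow. The obstruction to finding $s$ is $\varepsilon$ times a class in $\Ext^1_C(M,\ker\pi)$, which gives the rest of (1).

Let $M$ be almost finite projective and let $\delta,\varepsilon\in I$. Take $s$ as in (1), and a map $\phi:C^n\to M$ whose image contains $\delta M$. Since $F$ is free, $\delta\pi=\phi g$ for some $g:F\to C^n$. Hence $\delta\varepsilon\id_M=\phi gs$. Maps that factor through a finite free module are closed under sums, and $I=I^2$, so (2) follows.
\end{proof}

For $A_0$-submodules $L,N\subset B$, let $L\boxtimes N$ denote the image of $L\otimes_{A_0}N$ in $B\otimes_AB$. The \textit{inverse different} of $B_0$ is
$$
B_0^\vee:=\{x\in B\mid\Tr(xB_0)\subset A_0\}.
$$

\begin{proposition}\label{PropCriterion}
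Let $A_0$ be an $R$-algebra with a nonzero divisor $t$, and let $B$ be finite \'etale over $A=A_0[\frac1t]$. Let $B_0\subset B$ be an $A_0$-subalgebra which is a lattice.
\begin{enumerate}
\item $B_0$ is almost finite projective over $A_0$ if and only if $Ie\subset B_0^\vee\boxtimes B_0$.
\item $B_0$ is almost finite \'etale over $A_0$ if and only if $Ie\subset B_0^\vee\boxtimes B_0$ and $Ie\subset B_0\boxtimes B_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Every linear form $B_0\to A_0$ extends to $B\to A$. By (E3), these forms are therefore exactly the maps $\Tr(u\,\cdot)$ with $u\in B_0^\vee$. So a factorization of $\varepsilon\id_{B_0}$ through $A_0^n$ is a choice of $u_1,\dots,u_n\in B_0^\vee$ and $v_1,\dots,v_n\in B_0$ such that
$$
\varepsilon b=\sum_j\Tr(u_jb)\,v_j
$$
for all $b\in B_0$, or equivalently for all $b\in B$. This identity says that $\theta(\varepsilon e)=\theta(\sum_ju_j\otimes v_j)$, that is, $\varepsilon e=\sum_ju_j\otimes v_j$. We conclude by Lemma \ref{LemFactor}(2).

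(2): By (1) and (F), we may assume that $B_0$ is almost flat, and we must show that it is almost unramified if and only if $Ie\subset B_0\boxtimes B_0$. Put $C:=B_0\otimes_{A_0}B_0$, and let $J$ be the kernel of the multiplication map $\mu_0:C\to B_0$. A $C$-linear map $B_0=C/J\to C$ is the same as an element of $C$ killed by $J$. By Lemma \ref{LemFactor}(1), $B_0$ is thus almost unramified if and only if
\begin{equation}\label{EqUnram}
\text{for each }\varepsilon\in I\text{ there is }z\in C\text{ with }Jz=0\text{ and }\mu_0(z)=\varepsilon.
\end{equation}
Write $\bar z$ for the image of $z\in C$ in $C[\frac1t]=B\otimes_AB$, and note that $J[\frac1t]=\ker\mu$.

Let $z$ be as in \eqref{EqUnram}. The elements $1-e$ and $\bar z-\varepsilon$ lie in $\ker\mu$, which kills both $\bar z$ and $e$. So $\bar z=\bar ze=\varepsilon e$, and $\varepsilon e\in B_0\boxtimes B_0$.

Conversely, let $\varepsilon\in I$ and suppose that $\varepsilon e=\bar z$ with $z\in C$. Then $\mu_0(z)=\varepsilon$, and $Jz$ lies in the kernel of $C\to B_0\otimes_{A_0}B=B\otimes_AB$. This kernel is a quotient of $\Tor_1^{A_0}(B_0,B/B_0)$, so $I$ kills it. Hence, for every $\delta\in I$, we have $J\delta z=0$ and $\mu_0(\delta z)=\delta\varepsilon$. Taking sums and using $I=I^2$, we get \eqref{EqUnram}.
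\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAlmost}]
We identify $\hB$ with $B_0'$ by Theorem \ref{ThmStar}. The module $B_0^\vee$ contains $t^{c+1}B_0$ by Lemma \ref{LemTrace}, so it is a lattice. We claim that
\begin{equation}\label{EqDifferent}
(B_0^\vee)'=(B_0')^\vee,
\end{equation}
where the right side is the inverse different over $\hA$. The inclusion $\subset$ holds because the trace commutes with base change. Let $y\in(B_0')^\vee$. By Lemma \ref{LemLattice}, we may subtract an element of $(B_0^\vee)'$ and assume that $y=\iota(x)$ with $x\in B$. Then $\Tr(xB_0)\subset\iota^{-1}(\hA)=A_0$, so $x\in B_0^\vee$. This proves \eqref{EqDifferent}.

Let $L$ be $B_0^\vee$ or $B_0$. Then $L\boxtimes B_0$ is a lattice in $B\otimes_AB$. Inside $(B\otimes_AB)'=B'\otimes_{A'}B'$ we have $(L\boxtimes B_0)'=L'\boxtimes B_0'$, since both sides have the same generators. Lemma \ref{LemLattice} therefore gives
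$$
Ie\subset L\boxtimes B_0\iff I\,\iota(e)\subset L'\boxtimes B_0'.
$$
Here $\iota(e)$ is the diagonal idempotent of $B'$ over $A'$. In view of \eqref{EqDifferent}, the theorem follows from Proposition \ref{PropCriterion}, applied to $f_0$ and to $\widehat{f_0}$.
\end{proof}

Theorems \ref{ThmStar} and \ref{ThmAlmost} together prove Main Theorem \ref{MT2}.

\subsection{Application to Witt-perfect rings}
Fix a prime $p$. By \cite[Theorem 3.2]{DK14}, a $p$-torsion free ring $C$ is Witt-perfect if and only if
\begin{itemize}
\item[(W)] every element of $C$ is a $p$-th power modulo $pC$, and every element of $pC$ is a $p$-th power modulo $p^2C$.
\end{itemize}
This depends only on $C/p^2C$, so it holds for $C$ if and only if it holds for the $p$-adic completion of $C$.

Let $S$ be a complete and separated Tate ring in which $p$ is a topologically nilpotent unit. As usual, $S^\circ$ and $S^{\circ\circ}$ denote its powerbounded and topologically nilpotent elements. One calls $S$ \textit{perfectoid} if $S^\circ$ is bounded, Frobenius is surjective on $S^\circ/pS^\circ$, and $p$ is a $p$-th power modulo $p^2S^\circ$. We quote the following result.

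\begin{theorem}[{\cite[Theorems 3.6.21 and 5.5.9]{KL15}}]\label{ThmKL}
Let $S$ be perfectoid, and let $T$ be a finite \'etale $S$-algebra with its natural topology as a finite $S$-module. Then $T$ is perfectoid, and $S^\circ\to T^\circ$ is $S^{\circ\circ}$-almost finite \'etale.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{CorPurity}]
Take $t=p$, and regard $A'$ and $B'$ as Tate rings with rings of definition $\hA$ and $\hB=B_0'$. By \eqref{EqBounded}, $B'$ carries its natural topology as a finite $A'$-module.

We first show that $B'^{\circ\circ}\subset\hB$. Write $x\in B'^{\circ\circ}$ as $\iota(b)+u$ with $b\in B$ and $u\in p\hB$. Then $\iota(b^n)\in p\hB$ for large $n$, so $b^n\in pB_0\subset(A_0)^+_B$ by Lemmas \ref{LemLattice} and \ref{LemTrace}. Hence $b\in(A_0)^+_B\subset B_0$, and $x\in\hB$. The case $B_0=A_0$ gives $A'^{\circ\circ}\subset\hA$. Consequently $A'^\circ$ is bounded, $A'^{\circ\circ}=\sqrt{p\hA}=I\hA$, and the inclusions $\hA\subset A'^\circ$ and $\hB\subset B'^\circ$ are $I$-almost isomorphisms.

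(1): By (W), there is $\varpi\in\hA$ with $\varpi^p\equiv p\pmod{p^2\hA}$. Then $\varpi^p/p$ is a unit of $\hA$. Given $x\in A'^\circ$, we have $\varpi^px\in\hA$. Applying both parts of (W), we write $\varpi^px=a^p+b^p+p^2s$ with $a,b,s\in\hA$ and $b^p\in p\hA$. Then $b/\varpi$ and $a/\varpi$ are powerbounded, because their $p$-th powers are, and
$$
x\equiv\big((a+b)/\varpi\big)^p\pmod{pA'^\circ}.
$$
So $A'$ is perfectoid. By Theorem \ref{ThmKL} and the almost isomorphisms above, $\widehat{f_0}$ is $I$-almost finite \'etale. By Theorem \ref{ThmAlmost}, so is $f_0$.

(2): Corollary \ref{CorIntegral}, applied to $B_0$, shows that $\hB$ is integrally closed in $B'$. Let $x\in\hB$. Since $B'$ is perfectoid, we can write $x=a^p+\varpi^py$ and $y=b^p+ps$ with $a,b,s,y\in B'^\circ$. The elements $\varpi b$, $\varpi^py$ and $\varpi^ps$ are topologically nilpotent, so they lie in $\hB$. Hence $a^p\in\hB$, and so $a\in\hB$. For $w:=a+\varpi b\in\hB$ we obtain $x\equiv w^p\pmod{p\hB}$ and $px\equiv(\varpi w)^p\pmod{p^2\hB}$. Thus $\hB$ satisfies (W), and so does $B_0$.
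\end{proof}

\begin{example}\label{ExCounter}
Let $K$ be a complete algebraically closed non-archimedean extension of $\mathbb{Q}_p$ whose residue field contains an element $x$ transcendental over $\mathbb{F}_p$. Let $A_0\subset B_0$ be the preimages in $K^\circ$ of $\overline{\mathbb{F}}_p\subset\overline{\mathbb{F}}_p[x]$. Then $A_0[\frac1p]=B_0[\frac1p]=K$. The ring $A_0$ is integrally closed in $K$, so each of its elements is a $p$-th power and it is Witt-perfect. The ideal $I=K^{\circ\circ}=\bigcup_np^{1/p^n}A_0$ is flat and idempotent, and $(*)$ holds because $pB_0\subset A_0$. So the general hypotheses of Corollary \ref{CorPurity} are met. However, $B_0$ is not Witt-perfect, since Frobenius is not surjective on its quotient $\overline{\mathbb{F}}_p[x]$.
\end{example}

\section{Appendix: Remarks on earlier proofs}

Describing almost \'etale coverings by the trace and by the denominators of $e$ goes back to Faltings \cite{Fa88}. Proposition \ref{PropCriterion} is a variant of that description; see also \cite[Proposition 3.1.4]{GR03}. Lemma \ref{LemLattice} is the elementary observation underlying Beauville--Laszlo gluing \cite{BL95}. Corollary \ref{CorIntegral} is a form of the known compatibility of integral closure with completion; compare \cite[Lemma 5.1.2]{Bh17} and \cite[Proposition 2.4]{NS22}. Lemma \ref{LemTrace}, and the use of trace forms to bound $B_0$, are found in \cite[Lemma 2.6]{DK15} and \cite[Lemma 2.3, Proposition 4.5]{NS22}. Our proof of Main Theorem \ref{MT1} is that of \cite[Proposition 4.1]{NS22}, shortened by the identity \eqref{EqDual}. Deducing Main Theorem \ref{MT2}(1) from it is also an idea of that paper.

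The main difference lies in parts (3) and (4) of Main Theorem \ref{MT2}. Davis and Kedlaya \cite[Lemma 2.8]{DK15} descend a factorization $\hB\to\hA{}^{\,n}\to\hB$, in the case of an integral closure, by enlarging the free module and approximating a splitting. Nakazato and Shimomoto \cite[Theorem 5.7, Lemma 5.8]{NS22} reduce the two maps modulo $t^n$, lift them by approximating trace forms, and cancel the resulting error with a second factorization. They then treat unramifiedness by a separate argument, based on a theorem of Gabber and Ramero \cite[Theorem 5.2.12]{GR03} that deduces it from unramifiedness modulo $t$ and after inverting $t$. In the present proof, a factorization is a single tensor that is required to lie in a lattice. All of these steps, in both directions, are then replaced by Lemma \ref{LemLattice}.

\end{document}
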